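# Square-free palindromes with few prime factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every base $b\ge 6$ there are infinitely many square-free palindromes with at most three prime factors. In bases $2,3,4,5$ four prime factors suffice. The previous record for palindromes was six. We also raise the exponent of distribution of square-free palindromes from $1/16$ to at least $1/8$, and that of palindromes from $1/5$ to at least $1/4$. The latter exponent tends to the optimal value $1/2$ as $b\to\infty$.

## 1. Introduction

Fix a base $b\ge2$. Let $\mathcal P^*(x)$ be the set of base-$b$ palindromes $n\le x$ coprime to $b^3-b$. It has $\asymp\sqrt x$ elements. A dash on a sum restricts the variable to integers coprime to $b^3-b$.

The best previous results are the following.

- Johnston and Kerr [JK] proved that there are infinitely many square-free palindromes in every base, with an asymptotic formula for their number in $\mathcal P^*(x)$.
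- Tuxanidy [T] obtained the error term $O(\sqrt x\,e^{-c\sqrt{\log x}})$. He also proved equidistribution of square-free palindromes in reduced residue classes, on average over moduli up to $x^{1/16-\varepsilon}$.
- Tuxanidy and Panario [TP], improving on Col [C], proved that palindromes have exponent of distribution $1/5$, and that infinitely many have at most six prime factors.

We improve all three.

**Theorem 1.** Let $r=3$ if $b\ge6$, and $r=4$ if $2\le b\le5$. For every sufficiently large odd $L$ there is a square-free base-$b$ palindrome with exactly $L$ digits and at most $r$ prime factors.

For the distribution results, put
$$\theta_2=0.261,\qquad \theta_b=\max\Big\{\frac14,\ \frac12-\frac{\log(1+2\log b)}{2\log b}\Big\}\quad(b\ge3),$$
and define
$$\mathfrak S(q,a)={\sum_{d:\ (q,d^2)\mid a}}'\frac{\mu(d)}{[q,d^2]},\qquad 
E(x;q,a)=\max_{y\le x}\Big|\sum_{\substack{n\in\mathcal P^*(y)\\ n\equiv a\,(q)}}\mu^2(n)-\mathfrak S(q,a)\,\#\mathcal P^*(y)\Big|.$$
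If $(a,q)=1$, then $\mathfrak S(q,a)=q^{-1}\prod_{p\nmid q(b^3-b)}(1-p^{-2})$.

**Theorem 2.** For every $b\ge 2$ and $\varepsilon>0$ there is $c>0$ such that
$${\sum_{q\le x^{\theta_b/2-\varepsilon}}}'\max_a E(x;q,a)\ll\sqrt x\,e^{-c\sqrt{\log x}}, \tag{1.1}$$
and, uniformly for integers $|a|\le x$,
$${\sum_{q\le x^{\theta_b-\varepsilon}}}'E(x;q,a)\ll\sqrt x\,e^{-c\sqrt{\log x}}. \tag{1.2}$$

The term $q=1$ contains the main theorem of [JK]. The exponent in (1.1) is at least twice that of [T], and the residue classes need not be reduced.

**Theorem 3.** For every $b\ge2$ and $\varepsilon>0$ there is $c>0$ such that
$${\sum_{q\le x^{\theta_b-\varepsilon}}}'\max_{y\le x}\max_a\Big|\sum_{n\in\mathcal P^*(y)}\Big(1_{n\equiv a\,(q)}-\frac1q\Big)\Big|\ll\sqrt x\,e^{-c\sqrt{\log x}}.$$

Since $\#\mathcal P^*(x)\asymp\sqrt x$, no exponent above $1/2$ is possible in Theorem 3.

### Method

Tuxanidy and Panario bound mean squares of exponential sums over palindromes by orthogonality, and combine this with high moments. We apply orthogonality instead to a positive definite majorant of a power slightly *below the first*. For Theorem 1 with $b\ge3$ we also give the digits triangular weights, which have very efficient majorants. In base 2 we build a majorant from elementary symmetric functions.

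For large square divisors we freeze the outer digits, as in [CLS], [JK] and [T]. This leads to the mixed $b$-adic and archimedean phase studied in [JK]. We estimate it by a single derivative test.

The only substantial results quoted are van der Corput's derivative test and, for Theorem 1 alone, Greaves's weighted sieve.

### Notation

We write $W=b^2-1$ and $e(t)=e^{2\pi it}$. The distance from $t$ to $\mathbb Z$ is $\|t\|$, and $\tau$ is the divisor function. The set of rationals in $\mathbb R/\mathbb Z$ with denominator at most $Q$ is $\mathcal F_Q$. The positive constants $c,\delta$ may change from line to line. They, and all implied constants, may depend on $b$ and on other fixed parameters.

## 2. Random digits

Let $a_0,a_1,\dots$ be independent digits in $\{0,\dots,b-1\}$, all with the same law. We use two laws:

- the **uniform law**;
- for $b\ge3$, the **triangular law**, in which a digit is the sum of independent uniform variables on $\{0,\dots,m_1-1\}$ and $\{0,\dots,m_2-1\}$, where $m_1=\lceil b/2\rceil$ and $m_2=\lfloor b/2\rfloor+1$.

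For $1\le j\le M$ let $u_j=u_j^{(M)}=b^{M+j}+b^{M-j}$. Note that $u_j^{(N)}=b^{N-M}u_j^{(M)}$ for $j\le M\le N$. Put
$$Z_M=\sum_{j=1}^Ma_ju_j^{(M)},\qquad f(t)=|\mathbb E\,e(a_1t)|,\qquad F_M(\alpha)=|\mathbb E\,e(\alpha Z_M)|=\prod_{j=1}^Mf(\alpha u_j).$$
Both laws give every digit positive probability, so $f(t)\le e^{-c\|t\|^2}$.

**Definition.** A number $\vartheta\in(0,1/2]$ is *admissible* for the digit law if, for some $\delta>0$ and all $M$,
$$\sum_{\alpha\in\mathcal F_Q}F_M(\alpha)\ll Q^{1-\delta},\qquad\text{where } Q=b^{2\vartheta M}.$$

**Lemma 2.1.** Let $k_1,\dots,k_M$ be independent integer random variables. Suppose that $k_j$ lies in each class modulo $b$ with probability at most $\rho_j$. Then $\mathbb P(\sum k_ju_j=0)\le\prod\rho_j$.

*Proof.* Modulo $b^{M-j+1}$ we have $u_j\equiv b^{M-j}$, and $u_i\equiv0$ for $i<j$. So the equation determines $k_j$ modulo $b$ once $k_{j+1},\dots,k_M$ are given. ∎

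**Lemma 2.2.** Let $G(\alpha)=\sum_nc_ne(n\alpha)$ be non-negative, with $\sum|c_n|\le C$ and $\sum|nc_n|\le CX$. Then for $0<\varepsilon<1$,
$$\sum_{\alpha\in\mathcal F_Q}G(\alpha)\le Q^2c_0+O(QCX^\varepsilon).$$

*Proof.* The sum is at most
$$Q\sum_{q\le Q}\frac1q\sum_{h\bmod q}G(h/q)=Q\sum_nc_n\,\#\{q\le Q:q\mid n\}.$$
For $n\ne0$ use $\tau(|n|)\ll|n|^\varepsilon$. Hölder's inequality gives $\sum|c_n||n|^\varepsilon\le CX^\varepsilon$. ∎

In every application $X\ll b^{2M}$, which is a fixed power of $Q$.

Part (a) of the next lemma is essentially Col's bound [C].

**Lemma 2.3.**

(a) If $\alpha$ has exact denominator $r$, with $(r,b)=1$ and $r\nmid W$, then $F_M(\alpha)\ll e^{-cM/\log r}$.

(b) Fix $0<\vartheta\le1/2$ and $0<t<1$, and let $Q=b^{2\vartheta M}$. Suppose that sets $S_M\subseteq\mathcal F_Q$ satisfy $\sum_{\alpha\in S_M}F_M(\alpha)^{1-t}\ll_\varepsilon Q^{1+\varepsilon}$ for every $\varepsilon>0$. Then $\sum_{\alpha\in S_M}F_M(\alpha)\ll Q^{1-\delta}$.

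*Proof.* Let $\xi_i\in[-\frac12,\frac12)$ be congruent to $Wb^i\alpha$ modulo 1. Then $d_i=b\xi_i-\xi_{i+1}$ is an integer with $|d_i|\le b$. Let $s(\alpha)$ be the number of $i\in[0,2M)$ with $d_i\neq0$. For $1\le j<M$ we have
$$bu_{j+1}-u_j=Wb^{M+j},\qquad bu_j-u_{j+1}=Wb^{M-j-1}.$$
These identities cover all but three exponents in $[0,2M]$. Hence
$$s(\alpha)\ll\sum_{i=0}^{2M}\xi_i^2\ll1+\sum_{j=1}^M\|\alpha u_j\|^2,\qquad\text{and so}\qquad F_M(\alpha)\ll e^{-cs(\alpha)}.$$

In case (a), $|\xi_i|\ge1/r$ for all $i$. If $l$ consecutive $d_i$ vanish, then $b^l/r\le1/2$. Thus $s(\alpha)\ge\lfloor 2M/\lceil\log_br\rceil\rfloor$, which proves (a).

For (b), note that $\xi_0=\sum_{i<2M}d_ib^{-i-1}+\xi_{2M}b^{-2M}$. So the string $(d_i)_{i<2M}$ confines $\alpha$ to $W$ arcs of length at most $b^{-2M}\le Q^{-2}$. These contain $O(1)$ points of $\mathcal F_Q$. For a large fixed $K>1$ we obtain
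$$\sum_{\alpha\in\mathcal F_Q}F_M(\alpha)^K\ll(1+2be^{-cK})^{2M}\le Q^{1/4}.$$
Write $1=\lambda(1-t)+(1-\lambda)K$ with $0<\lambda<1$. Hölder's inequality gives
$$\sum_{\alpha\in S_M}F_M(\alpha)\ll Q^{\lambda(1+\varepsilon)+(1-\lambda)/4}.$$
Now take $\varepsilon$ small. ∎

## 3. Positive definite majorants

**Proposition 3.1.** Suppose $f\le g$, where $g(t)=\mathbb E\,e(kt)$ for an integer random variable $k$ with $\mathbb E|k|<\infty$. Put $\rho=\frac1b\sum_{h=0}^{b-1}g(h/b)$. Then every positive $\vartheta<\dfrac{\log(1/\rho)}{2\log b}$ is admissible.

*Proof.* Since $g\ge0$, we have $\rho\ge1/b$, and $k$ lies in each class modulo $b$ with probability at most $\rho$. Choose $t\in(0,1)$ with $\rho+t\le b^{-2\vartheta}$.

By concavity, $f^{1-t}\le(1-t)g+t$. The right side is the characteristic function of a variable that equals $0$ with probability $t$ and is otherwise distributed as $k$. Therefore
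$$F_M(\alpha)^{1-t}\le G(\alpha):=\prod_{j\le M}\big((1-t)g(\alpha u_j)+t\big).$$
The Fourier coefficients of $G$ are non-negative and sum to 1. By Lemma 2.1 its constant term is at most $(\rho+t)^M\le1/Q$. Lemma 2.2 gives $\sum_{\mathcal F_Q}G\ll Q^{1+\varepsilon}$, and Lemma 2.3(b) finishes the proof. ∎

**Proposition 3.2.** For the uniform law and $b\ge3$, every positive $\vartheta<\theta_b$ is admissible.

*Proof.* First let $\vartheta<1/4$. The function $f^2$ is the characteristic function of $a_1-a_2$, which is uniform modulo $b$. We have
$$F_M(\alpha)^{1-t}\le\frac12\sum_{i=0}^1\ \prod_{j\equiv i\,(2)}\big((1-t)f(\alpha u_j)^2+t\big).$$
By Lemma 2.1, each product has constant term $\ll(1/b+t)^{M/2}$. This is at most $1/Q$ for small $t$, and we conclude as before.

For the second exponent take $g(t)=(1+\frac W3\sin^2\pi t)^{-1/2}$. This function is smooth, has $g(0)=1$, and is a power series in $\cos^2\pi t$ with non-negative coefficients. So it is a characteristic function of the required kind.

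The inequality $f\le g$ amounts to
$$\csc^2\phi+W/3\le b^2\csc^2b\phi\qquad(0<\phi\le\pi/2).$$
For $\phi\ge\pi/b$ the left side is at most $b^2/4+b^2/3<b^2$. For $\phi<\pi/b$ use the identity
$$b^2\csc^2b\phi-\csc^2\phi=\sum_{h=1}^{b-1}\csc^2(\phi+\pi h/b).$$
Its right side is even and convex on $(-\pi/b,\pi/b)$, and equals $W/3$ at $0$. This proves $f\le g$.

Finally, $\sqrt{3/W}\le2/b$, and by convexity
$$\sum_{h=1}^{b-1}\csc\frac{\pi h}b\le 2b\int_{1/(2b)}^{1/2}\frac{dt}{\sin\pi t}\le b\log b.$$
Hence $\rho\le(1+2\log b)/b$, and Proposition 3.1 applies. ∎

### The triangular law

From now on $g$ and $\rho$ refer to this law. Put $K_m(t)=|m^{-1}\sum_{0\le a<m}e(at)|^2$. Then
$$f=\sqrt{K_{m_1}K_{m_2}}\le g:=\tfrac12(K_{m_1}+K_{m_2}).$$
This $g$ is the characteristic function of the variable $k$ with
$$\mathbb P(k=l)=\frac12\sum_{i=1}^2\frac{\max(m_i-|l|,0)}{m_i^2}. \tag{3.1}$$
In particular $|k|\le b/2$, and $\rho=\mathbb P(k=0)=\frac12(1/m_1+1/m_2)\le2/b$. Define
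$$\theta_b^*=\frac{\log(1/\rho)}{2\log b},\qquad \gamma=\frac1b\sum_{h=0}^{b-1}g(h/b)^2=\sum_{l\bmod b}\mathbb P(k\equiv l\ (b))^2.$$
By Proposition 3.1, every positive $\vartheta<\theta_b^*$ is admissible for the triangular law.

**Lemma 3.3.** For $b\ge3$ we have $\theta_b^*>0.315$ and $\gamma<b^{-6/7}$. For $b\ge6$ we have $\theta_b^*>0.342$.

*Proof.* For $b\ge9$ we have $\theta_b^*\ge\frac12-\frac{\log2}{2\log9}>0.342$.

Let $c_m=\sum_{|l|<m}(m-|l|)^2/m^4=\frac2{3m}+\frac1{3m^3}$. If $b=2m-1$, then $\gamma=c_m<4/(3b)$. If $b=2m\ge8$, the only values of $k$ that coincide modulo $b$ are $\pm m$. Convexity then gives
$$\gamma\le\tfrac12\big(c_m+c_{m+1}+2(m+1)^{-4}\big)\le\frac2{3m}=\frac4{3b}.$$
Since $4/3<8^{1/7}$, this proves the bound on $\gamma$ for $b\ge8$.

The remaining cases follow from (3.1). Decimals are truncated.

| $b$ | $\rho$ | $\theta_b^*$ | $\gamma$ | $b^{-6/7}$ |
|---|---|---|---|---|
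| 3 | 1/2 | 0.3154 | 3/8 = 0.375 | 0.389 |
| 4 | 5/12 | 0.3157 | 257/864 = 0.297 | 0.304 |
| 5 | 1/3 | 0.3413 | 19/81 = 0.234 | 0.251 |
| 6 | 7/24 | 0.3438 | 8327/41472 = 0.200 | 0.215 |
| 7 | 1/4 | 0.3562 | 11/64 = 0.171 | 0.188 |
| 8 | 9/40 | 0.3586 | at most 1/6 | 0.168 |

∎

## 4. Base two

Four prime factors in base 2 require an exponent beyond $1/4$. In this section $b=2$ and the law is uniform, so $f(t)=|\cos\pi t|$. Put
$$\beta=\tfrac2{17},\qquad H=-\beta\log\beta-(1-\beta)\log(1-\beta)=0.36221\ldots,\qquad\kappa=0.498.$$

**Proposition 4.1.** The number $H/(2\log2)=0.2612\ldots$ is admissible.

We need an elementary inequality.

**Lemma 4.2.** For $0<r\le1$ and $7/12\le y\le1$,
$$(1-r)^2+4ry\ge e^{2H}r^{2\beta}y^\kappa.$$

*Proof.* Let $\Psi(r,y)$ be the logarithm of the left side divided by the right side.

Weighted AM–GM gives $1+r\ge e^Hr^\beta$, so $\Psi(r,1)\ge0$.

At $y=7/12$ the left side is $1+r/3+r^2$. The function $(1+r/3+r^2)r^{-4/17}$ has its minimum at $r=3/10$. Also
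$$\log1.19+\tfrac4{17}\log\tfrac{10}3=0.4572\ldots>0.4560\ldots=2H-\kappa\log\tfrac{12}7.$$
Thus $\Psi(r,7/12)\ge0$.

At $r=1$, $\Psi$ is increasing in $y$, so this case is done. For fixed $r<1$, $\Psi$ is convex in $\log y$, with minimum at
$$y^*(r)=\frac{\kappa(1-r)^2}{4(1-\kappa)r}.$$
If $y^*(r)\notin[7/12,1]$, the two cases above suffice. The remaining $r$ form a compact interval, on which
$$\Psi(r,y^*(r))=\text{const}+(2-2\kappa)\log(1-r)+(\kappa-2\beta)\log r.$$
This is concave in $r$. It is non-negative at both endpoints, where $y^*$ is $1$ or $7/12$, and hence throughout. ∎

*Proof of Proposition 4.1.* Here $Q=e^{HM}$. We split $\mathcal F_Q$ according to the size of $y=y(\alpha)=F_M(\alpha)^{2/M}$.

**Points with $y<7/12$.** Let $\psi(t)=\frac23+\frac7{18}\cos2\pi t-\frac1{18}\cos4\pi t$. With $v=|\cos\pi t|$ we have
$$9(\psi(t)-v)=(2v-1)^2(1-v)(v+2)\ge0.$$
So $f\le\psi$. The absolute values of the Fourier coefficients of $\psi$ sum to $10/9$.

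There is no non-trivial integer relation $\sum k_ju_j=0$ with all $|k_j|\le2$. Indeed, the Laurent polynomial $\sum k_j(T^j+T^{-j})$ would vanish at $2$ and $1/2$. By Gauss's lemma it would equal $(2T-5+2T^{-1})\sum v_iT^i$ with integers $v_i$, not all zero. Take the largest $i$ at which $|v_i|$ attains its maximum $V$. The coefficient of $T^i$ then has modulus at least $5V-2V-2(V-1)\ge3$, a contradiction.

For $l$ modulo 10, let $J_l$ be the set of $j\le M$ with $j-l\equiv1,\dots,7\pmod{10}$. Then $|J_l|=0.7M+O(1)$, and AM–GM gives
$$F_M(\alpha)^{7/10}\le\frac1{10}\sum_l\prod_{j\in J_l}\psi(\alpha u_j).$$
By the previous paragraph, the $l$-th product has constant term $(2/3)^{|J_l|}$. Lemma 2.2 yields
$$\sum_{\alpha\in\mathcal F_Q}F_M(\alpha)^{7/10}\ll Q^2(2/3)^{0.7M}+Q^{1+\varepsilon}(10/9)^{0.7M}\ll Qe^{0.079M},$$
because $H-0.7\log\frac32=0.0783\ldots$ and $0.7\log\frac{10}9=0.0737\ldots$.

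If $y<7/12$, then $F_M^{3/10}\le(7/12)^{0.15M}\le e^{-0.08M}$. So these points contribute $O(Qe^{-0.001M})$ to $\sum F_M(\alpha)$.

**Points with $y\ge7/12$.** Put $z_j=e(\alpha u_j)$. For $0<r\le1$, Hölder's inequality and Lemma 4.2 give
$$\prod_{j}|1+rz_j|^2=\prod_j\big((1-r)^2+4rf(\alpha u_j)^2\big)\ge\big((1-r)^2+4ry\big)^M\ge Q^2r^{2\beta M}F_M(\alpha)^{2\kappa}. \tag{4.1}$$

Fix a large integer $s$. Split $\{1,\dots,M\}$ into $s$ blocks of sizes $n_i\le M/s+1$. Let $\sigma_{i,k}$ be the $k$-th elementary symmetric function of the $z_j$ in block $i$. For $\mathbf k=(k_1,\dots,k_s)$ with $0\le k_i\le n_i$, put
$$P_{\mathbf k}(\alpha)=\prod_i\sigma_{i,k_i},\qquad C_{\mathbf k}=\prod_i\binom{n_i}{k_i},\qquad|\mathbf k|=\sum_ik_i.$$
The subset sums of the $u_j$ are distinct. So $P_{\mathbf k}$ is a sum of $C_{\mathbf k}$ distinct exponentials, and Lemma 2.2 gives
$$\sum_{\alpha\in\mathcal F_Q}|P_{\mathbf k}(\alpha)|^2\ll Q^2C_{\mathbf k}+Q^{1+\varepsilon}C_{\mathbf k}^2. \tag{4.2}$$

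Fix $\alpha$ with $y\ge7/12$. Call $\mathbf k$ *$r$-maximal* if each $k_i$ maximises $|\sigma_{i,k}|r^k$ over $k$. Expanding the product over each block shows that, for such $\mathbf k$,
$$|P_{\mathbf k}(\alpha)|\,r^{|\mathbf k|}\ge(M+1)^{-s}\prod_j|1+rz_j|. \tag{4.3}$$

For small $r$ the only $r$-maximal vector is $\mathbf 0$, and $C_{\mathbf 0}=1$. On the other hand, for large $M$ every $1$-maximal vector satisfies
$$C_{\mathbf k}\ge|P_{\mathbf k}(\alpha)|\ge(M+1)^{-s}(7/3)^{M/2}>Q,$$
since $\frac12\log\frac73>0.42>H$.

As $r$ increases to 1, the maximisers change at only finitely many values of $r$. At each such value the old and new indices are both maximisers, so we may change one coordinate at a time. Each change multiplies $C_{\mathbf k}$ by at most $2^{M/s+1}$. Hence for some $r\in(0,1]$ there is an $r$-maximal $\mathbf k$ with
$$Q\le C_{\mathbf k}\le2^{M/s+1}Q. \tag{4.4}$$

Now $\binom M{|\mathbf k|}\ge C_{\mathbf k}\ge e^{HM}$, so the entropy bound for binomial coefficients forces $|\mathbf k|\ge\beta M$. As $r\le1$, (4.1) and (4.3) give
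$$F_M(\alpha)^{2\kappa}\le(M+1)^{2s}Q^{-2}|P_{\mathbf k}(\alpha)|^2.$$
Summing (4.2) over the at most $(M+1)^s$ vectors satisfying (4.4), we obtain
$$\sum_{\alpha\in\mathcal F_Q,\ y\ge7/12}F_M(\alpha)^{2\kappa}\ll M^{3s}4^{M/s}Q^{1+\varepsilon}.$$
This is $O(Q^{1+2\varepsilon})$ when $s$ is large in terms of $\varepsilon$. Since $2\kappa<1$, Lemma 2.3(b) completes the proof. ∎

## 5. Equidistribution

Let $x=b^{2N+1}$ with $N$ large. Let $J\le N$ be the largest index with $a_J\ne0$. Define the random palindrome $n=a_0b^J+Z_J$, with $n=0$ if $a_0=\dots=a_N=0$. Put
$$w(m)=\mathbb P(n=m)\,1_{(m,bW)=1}.$$
Palindromes of even length are divisible by $b+1$. So for the uniform law, $w$ is $b^{-N-1}$ times the indicator function of $\mathcal P^*(x)$. Define
$$R(q)=\max_{y}\max_a\Big|\sum_{m\le y}w(m)\Big(1_{m\equiv a\,(q)}-\frac1q\Big)\Big|.$$

**Proposition 5.1.** Let $\vartheta$ be admissible and $0<\vartheta'<\vartheta$. For every fixed $A\ge0$,
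$${\sum_{q\le x^{\vartheta'}}}'\tau(q)^AR(q)\ll e^{-c\sqrt{\log x}}.$$

*Proof.* Take $M=\lfloor(1-\varepsilon)N\rfloor$, with $\varepsilon>0$ so small that $Wx^{\vartheta'}\le b^{2\vartheta M}$ for large $N$. Put
$$S(r)=\sum_{\substack{h\bmod r\\ (h,r)=1}}F_M(h/r),\qquad\Delta(q)=\frac1q\sum_{r\mid qW,\ r\nmid W}S(r).$$
Let $(q,bW)=1$, and let $U=n_0+b^KZ_M$ with fixed integers $n_0$ and $K\ge0$. For any $W$-periodic function $\chi$ with $|\chi|\le1$, Fourier expansion gives
$$\mathbb E\,\chi(U)\big(1_{U\equiv a\,(q)}-1/q\big)\ll\Delta(q). \tag{5.1}$$
Indeed, the frequencies that occur are $h/q+l/W$ with $q\nmid h$. Their denominators divide $qW$ but not $W$, and multiplication by $b^K$ permutes them.

Condition on $a_0$ and on $\omega=(a_N,\dots,a_{M+1})$. If $\omega\ne0$, then $n=n_0+b^KZ_M$ with $K\ge1$, so $n$ is fixed modulo $b$. The order of the values of $n$ is the lexicographic order of $(a_N,\dots,a_0)$. Hence, given $y$, the string $\omega$ decides whether $n\le y$, except for at most one string $\omega_y$. For $\omega\notin\{0,\omega_y\}$ we apply (5.1), with $\chi$ the indicator of coprimality to $W$.

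The strings $0$ and $\omega_y$ have probability $O(x^{-\delta})$. If $\omega=0$, then $b^in=a_0b^M+Z_M$ for some $0\le i\le M$. So for either string, the condition $n\equiv a\ (q)$ confines $Z_M$ to at most $M+1$ classes modulo $q$. Using (5.1) with $\chi=1$, we get
$$R(q)\ll\Delta(q)+Nx^{-\delta}\big(1/q+\Delta(q)\big).$$
The terms $Nx^{-\delta}/q$ contribute acceptably. For the rest,
$${\sum_{q\le x^{\vartheta'}}}'\tau(q)^A\Delta(q)\ll M^{O(1)}\sum_{\substack{r\le b^{2\vartheta M}\\(r,b)=1,\ r\nmid W}}\frac{\tau(r)^AS(r)}r.$$

Consider the range $b^{2\vartheta(l-1)}<r\le b^{2\vartheta l}$, where $1\le l\le M$. We have $F_M(h/r)\le F_l(b^{M-l}h/r)$, and multiplication by $b^{M-l}$ permutes the reduced classes modulo $r$. By admissibility, this range contributes $O(e^{-cl})$ to the last sum. By Lemma 2.3(a), it also contributes $O(b^{2l}e^{-cM/l})$.

Use the second bound when $l$ is at most a sufficiently small multiple of $\sqrt M$, and the first otherwise. The total is $O(e^{-c\sqrt M})$. ∎

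**Theorem 3** follows from Propositions 3.2, 4.1 and 5.1, on rounding $x$ up to an odd power of $b$.

## 6. Large square divisors

**Proposition 6.1.** Fix $\eta>0$, and let $\mathcal E$ be the set of integers divisible by $d^2$ for some $d>x^\eta$. For either digit law, $\sum_{m\in\mathcal E}w(m)\ll x^{-\delta}$.

For the uniform law this also follows from [T, Theorem 1.1]. We prove both cases.

### A counting lemma

Let $B=b^K$ with $K\ge1$, and let $n_0\ne0$ be an integer. Write $d\sim D$ to mean $D<d\le2D$ and $(d,b)=1$. Let $\mathcal N$ be the number of integers $m$ with $|m|\le Y$ such that $d^2\mid n_0+Bm$ for some $d\sim D$.

We use van der Corput's test [Ti, Theorems 5.9, 5.11 and 5.13]. Fix $k\ge2$, and put $\kappa=1/(2^k-2)$ and $\nu=4-2^{3-k}$. If a real smooth function $\varphi$ satisfies $|\varphi^{(k)}|\asymp\Lambda$ on an interval $I$ of length $T\ge1$, then
$$\sum_{t\in I\cap\mathbb Z}e(\varphi(t))\ll T\big(\Lambda^\kappa+(T^\nu\Lambda)^{-\kappa}\big).$$

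**Lemma 6.2.** Let $Y=D^2/L$ with $D,L\ge1$. Put $\lambda=|n_0|D^{-k-2}$ and $T=DB^{-1/k}$. Then
$$\mathcal N\ll D\big(L^{-1}+(L\lambda)^\kappa+(T^\nu L\lambda)^{-\kappa}\big).$$

*Proof.* Each $d$ accounts for $O(1)$ values of $m$, so $\mathcal N\ll D$. This proves the lemma when $T\ll1$, so assume that $T$ is large.

If $n_0+Bm=sd^2$, then $s\equiv n_0\bar d^{\,2}\pmod B$, where $\bar d$ is the inverse of $d$ modulo $B$. Consequently
$$\psi(d):=\frac{n_0}{Bd^2}-\frac{n_0\bar d^{\,2}}B\equiv-\frac m{d^2}\pmod1,$$
and so $\|\psi(d)\|\le1/L$. Majorising by a Fejér kernel gives
$$\mathcal N\ll\frac DL+\frac1L\sum_{1\le l\le L}\Big|\sum_{d\sim D}e(l\psi(d))\Big|.$$

Let $r=b^{\lceil K/k\rceil}$, so that $B\mid r^k$ and $r^k\asymp B$. Split the inner sum into progressions $d=d_0+rt$ with $(d_0,b)=1$. In each, $t$ runs over an interval of length $\asymp T$.

By the binomial series, $\bar d^{\,2}$ is congruent modulo $B$ to an integer polynomial in $t$ of degree less than $k$. So the phase agrees modulo 1 with a smooth function of $t$ whose $k$-th derivative has size $\asymp l|n_0|r^k/(BD^{k+2})\asymp l\lambda$. Apply the test, and sum over $d_0$ and $l$. ∎

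### Proof of Proposition 6.1

The event $J<N/2$ has probability $O(x^{-\delta})$. We take a union bound over the other values of $J$, renaming $J$ as $N$, and over dyadic ranges of $d$. It then suffices to prove, for $n=a_0b^N+Z_N$ and $x^\eta\le D\le x^{1/2}$, that
$$\mathbb P\big((n,b)=1,\ d^2\mid n\text{ for some }d\sim D\big)\ll x^{-\delta}. \tag{6.1}$$

Given $Y$ with $D\le Y\le x^{8/11}$, let $M$ be maximal with $b^{2M+1}\le Y$. Put $B=b^{N-M}\asymp(x/Y)^{1/2}$. Condition on all digits except $a_1,\dots,a_M$. Then $n=n_0+BZ_M$ with $0\le Z_M\le Y$. We may assume $(n_0,b)=1$, which forces $a_N\ne0$ and $n_0\asymp x$.

Apply Lemma 2.1 to the difference of two independent copies of $Z_M$. This gives
$$\sum_m\mathbb P(Z_M=m)^2\le\Big(\frac1b\sum_{h=0}^{b-1}f(h/b)^2\Big)^M.$$
The right side is $b^{-M}$ for the uniform law and at most $\gamma^M$ for the triangular law. By Cauchy–Schwarz and Lemma 3.3, the conditional probability of the event in (6.1) is
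$$\ll(\mathcal NY^{-1/2})^{1/2}\ \ \text{(uniform law)},\qquad\ll(\mathcal NY^{-3/7-\delta})^{1/2}\ \ \text{(either law)}. \tag{6.2}$$

**Case 1: $D\ge x^{4/11}$, either law.** We follow [CLS] and [JK]. Take $Y=x/D$, so that $B\asymp D^{1/2}$. If $n_0+Bm=sd^2$ with $|m|\le Y$ and $d\sim D$, then $s\asymp x/D^2$ and $(s,b)=1$.

For fixed $s$, the congruence $sd^2\equiv n_0\pmod B$ confines $d$ to $O(1)$ classes modulo $B$. Two solutions also satisfy $s|d^2-d'^2|\le2BY$, whence $|d-d'|\ll B$. Therefore $\mathcal N\ll x/D^2\le Y^{3/7}$, and (6.2) proves (6.1).

**Case 2: $D<x^{4/11}$, uniform law.** Write $x=D^{k+2-\sigma}$ with $k$ an integer and $1/4<\sigma\le5/4$. Then $2\le k\le1/\eta$. In Lemma 6.2 take $L=D^{\kappa/8}$ and $Y=D^2/L$. We have
$$\lambda\asymp D^{-\sigma},\qquad B\asymp D^{(k-\sigma)/2}L^{1/2},\qquad T\asymp D^{1/2+\sigma/(2k)}L^{-1/(2k)}.$$
If $k=2$, then $\nu=2$ and $T^\nu L\lambda\gg D^{1-\sigma/2}$. If $k\ge3$, then $3\le\nu<4$ and $T^\nu L\lambda\gg D^{3/2-\sigma}$. In both cases $T^\nu L\lambda\gg D^{1/4}$.

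Also $L\lambda\ll D^{-1/8}$. Hence $\mathcal N\ll D/L=(Y/L)^{1/2}$, and (6.2) proves (6.1).

**Case 3: $x^{4/13}\le D<x^{4/11}$, triangular law.** Take $k=2$ and $Y=D^{7/4}$. Since $B\asymp(x/Y)^{1/2}$, Lemma 6.2 reads
$$\mathcal N\ll D^{3/4}+|n_0|^{1/2}D^{-7/8}+x^{1/4}D^{23/16}|n_0|^{-1/2}. \tag{6.3}$$
Here $n_0\asymp x$ and $D^{11/4}\le x\le D^{13/4}$. So $\mathcal N\ll D^{3/4}=Y^{3/7}$, and (6.2) proves (6.1).

**Case 4: $D<x^{4/13}$, triangular law.** We use the majorant $g$ to shorten the palindrome. Let $N'\le N$ be minimal with $x':=b^{2N'+1}\ge D^{13/4}$. Put
$$Z^*=\sum_{j\le N'}k_ju_j^{(N')},$$
where the $k_j$ are independent with law (3.1). For $d\sim D$, Fourier expansion and $f\le g$ give
$$\mathbb P(d^2\mid n)\le\frac1{d^2}\sum_{h\bmod d^2}F_{N'}(h/d^2)\le\mathbb P(d^2\mid Z^*).$$
Sum over $d$ and use the divisor bound. The probability in (6.1) is then
$$\ll D\,\mathbb P(Z^*=0)+D^\varepsilon\,\mathbb P(d^2\mid Z^*\text{ for some }d\sim D).$$
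By Lemmas 2.1 and 3.3, the first term is at most $D\rho^{N'}\ll D^{1-0.315\cdot13/4}\le D^{-0.02}$. It remains to show that the last probability is $O(D^{-\delta})$.

Take $Y=D^{7/4}$, define $M$ as before, and put $B=b^{N'-M}$. Conditioning on the $k_j$ with $j>M$, write
$$Z^*=n_0+B\sum_{j\le M}k_ju_j^{(M)},\qquad |n_0|\le x'\asymp D^{13/4}.$$
The sum over $j\le M$ has modulus at most $Y$. By Lemma 2.1, two independent copies of it agree with probability at most $\gamma^M$. So the second bound of (6.2) applies. If $|n_0|\ge D^3$, then (6.3) with $x'$ in place of $x$ gives $\mathcal N\ll D^{3/4}=Y^{3/7}$, as required.

Finally we bound $\mathbb P(|n_0|<D^3)$. Let $I$ be the set of even $j\in(M,N']$ with $b^{N'+j}\ge8D^3$. Then $|I|\gg\log D$. Fix the $k_j$ with $j\notin I$, and consider two choices of $(k_j)_{j\in I}$ whose largest index of disagreement is $j$. Since $|k_i|\le b/2$ and $b\ge3$, the two values of $n_0$ differ by at least
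$$b^{N'+j}\Big(1-\frac{2b}{b^2-1}\Big)\ge\frac{b^{N'+j}}4\ge2D^3.$$
So at most one choice gives $|n_0|<D^3$. That choice has probability at most $\rho^{|I|}\ll D^{-\delta}$. ∎

## 7. Square-free palindromes in progressions

Define
$$R_2(q,a)=\max_y\Big|\sum_{m\le y}w(m)\big(\mu^2(m)1_{m\equiv a\,(q)}-\mathfrak S(q,a)\big)\Big|.$$

**Proposition 7.1.** Let $\vartheta$ be admissible, $0<\vartheta'<\vartheta$ and $A\ge0$. Uniformly for $|a|\le x$,
$${\sum_{q\le x^{\vartheta'}}}'\tau(q)^AR_2(q,a)\ll e^{-c\sqrt{\log x}}+x^\vartheta w(a). \tag{7.1}$$
Moreover,
$${\sum_{q\le x^{\vartheta'/2}}}'\max_aR_2(q,a)\ll e^{-c\sqrt{\log x}}. \tag{7.2}$$

*Proof.* Choose $\eta>0$ with $\vartheta'+2\eta<\vartheta$, and let $\mathcal E$ be as in Proposition 6.1. The conditions $m\equiv a\ (q)$ and $d^2\mid m$ define one class modulo $[q,d^2]$ if $(q,d^2)\mid a$. Otherwise they are incompatible. From $\mu^2(m)=\sum_{d^2\mid m}\mu(d)$ we get
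$$R_2(q,a)\le{\sum_{d\le x^\eta}}'R([q,d^2])+\sum_{d>x^\eta}\frac1{[q,d^2]}+\sum_{\substack{m\in\mathcal E\\m\equiv a\,(q)}}\tau(m)w(m).$$

The first two terms do not depend on $a$. Sum them over $q\le x^{\vartheta'}$ with weight $\tau(q)^A$. An integer $r$ equals $[q,d^2]$ for at most $\tau(r)^2$ pairs $(q,d)$, so Proposition 5.1 handles the first term. Since $\sum_{q\le x}(q,d^2)/q\ll\tau(d^2)\log x$, the second contributes $O(x^{-\eta/2})$.

For (7.1), each $m\ne a$ satisfies $m\equiv a\ (q)$ for only $O(x^\varepsilon)$ moduli $q$. So the third term contributes
$$\ll x^\varepsilon\Big(\sum_{m\in\mathcal E}w(m)+x^{\vartheta'}w(a)\Big),$$
and Proposition 6.1 gives (7.1).

For (7.2), choose any class $a_q$ for each $q\le x^{\vartheta'/2}$ coprime to $bW$. Let $V(m)$ be the number of these $q$ with $m\equiv a_q\ (q)$. Grouping pairs of moduli by their least common multiple and using Proposition 5.1,
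$$\sum_mw(m)V(m)^2\le{\sum_{r\le x^{\vartheta'}}}'\tau(r)^2\Big(\frac1r+R(r)\Big)\ll x^\varepsilon.$$
Cauchy–Schwarz and Proposition 6.1 now give $\sum_{m\in\mathcal E}\tau(m)w(m)V(m)\ll x^{-\delta}$. This proves (7.2). ∎

**Theorem 2** follows on taking the uniform law and using Propositions 3.2 and 4.1. The last term of (7.1) is negligible, since there $\vartheta<1/2$ and $w(a)\le x^{-1/2}$.

## 8. Proof of Theorem 1

We use the following special case of Greaves's weighted linear sieve ([G2, Chapter 5, Proposition 1]; see also [G1]). His constants are $\delta_3=0.0742\ldots$ and $\delta_4=0.1039\ldots$.

**Weighted sieve.** Let $r\in\{3,4\}$, and let $\vartheta'>0$ satisfy $1/\vartheta'<r-\delta_r$. Let $h$ be a fixed multiplicative function with $0\le h(p)<1$ and $h(p)=1/p+O(p^{-2})$. Let $\mathcal A$ be a finite sequence of square-free integers in $[1,x]$, with repetitions allowed, and let $x^{\vartheta'}\le X\le x^{O(1)}$. Suppose that for every fixed $A$,
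$$\sum_{q\le x^{\vartheta'}}\mu^2(q)\tau(q)^A\,\big|\#\{m\in\mathcal A:q\mid m\}-h(q)X\big|\ll X(\log x)^{-A}. \tag{8.1}$$
Then, for large $x$, some member of $\mathcal A$ has at most $r$ prime factors.

We choose the parameters as follows.

| base | digit law | $\vartheta'$ | $r$ | check |
|---|---|---|---|---|
| $b=2$ | uniform | 0.26 | 4 | $1/\vartheta'<3.85<4-\delta_4$ |
| $3\le b\le5$ | triangular | 0.315 | 4 | $1/\vartheta'<3.18<4-\delta_4$ |
| $b\ge6$ | triangular | 0.342 | 3 | $1/\vartheta'<2.924<3-\delta_3$ |

In each case some $\vartheta>\vartheta'$ is admissible, by Proposition 4.1 or by Proposition 3.1 and Lemma 3.3.

Let $x=b^{2N+1}$ and $w_0=\sum_{m>b^{2N}}w(m)$. We claim that $w_0\gg1$. If $a_0=a_N=1$, then $n>b^{2N}$, $n\equiv1\pmod b$, and
$$n\equiv b^N\Big(1+2\sum_{j=1}^Na_jb^j\Big)\pmod W.$$
Whatever the other digits are, some choice of $a_2,a_4,\dots,a_{2W}\in\{0,1\}$ makes the sum over $j$ divisible by $W$. Then $(n,bW)=1$. Only $W+2$ digits have been prescribed, so the claim follows.

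Let $\Lambda=2^{N+1}$ if $b=2$, and $\Lambda=(m_1m_2)^{N+1}$ otherwise. Then every $\Lambda w(m)$ is an integer. Let $\mathcal A$ contain each $m>b^{2N}$ exactly $\Lambda w(m)\mu^2(m)$ times. All its members are square-free palindromes with $2N+1$ digits.

Put $X=\Lambda\,\mathfrak S(1,0)\,w_0$, so that $x^{1/2}\ll X\ll x$. Let $h(p)=1/(p+1)$ for $p\nmid bW$, and $h(p)=0$ for $p\mid bW$. For square-free $q$ coprime to $bW$, the Euler product gives
$$\frac{\mathfrak S(q,0)}{\mathfrak S(1,0)}=\prod_{p\mid q}\frac{p^{-1}-p^{-2}}{1-p^{-2}}=h(q).$$
For these $q$, subtracting the sums up to $y=x$ and $y=b^{2N}$ shows that the remainder in (8.1) is at most $2\Lambda R_2(q,0)$. For all other square-free $q$ the remainder is zero.

Since $w(0)=0$, (7.1) gives (8.1). The weighted sieve now produces a member of $\mathcal A$ with at most $r$ prime factors, for every large $N$. ∎
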